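\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}

\newcommand{\res}{\upharpoonright}
\newcommand{\M}{\mathbb{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Fraisse}{Fra{\"i}ss{\'e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\begin{document}

\title[Homogeneity of the Menger prespace]{A short proof of the homogeneity of the Menger prespace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Menger prespace $\M$ is the projective \Fraisse{} limit of the finite connected graphs with connected epimorphisms. Panagiotopoulos and Solecki proved that every isomorphism between closed, saturated, locally non-separating subgraphs of $\M$ extends to an automorphism. We give a short self-contained proof of this theorem. In place of mapping cylinders, it uses one explicit subgraph of a product of two finite graphs. We then derive the finite homogeneity of $|\M|$, identify $|\M|$ with the Menger curve, and give a condensed proof of the universality theorem for $\M$.
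\end{abstract}

\maketitle

\section*{Introduction}

Cut a cube into $27$ equal cubes, discard the central one and the six that share a face with it, and treat the remaining twenty in the same way, indefinitely. What is left is the Menger curve. Anderson \cite{An1} showed that its homeomorphisms realize all bijections between finite subsets. Mayer, Oversteegen, and Tymchatyn \cite{MOT} extended this to homeomorphisms between closed, locally non-separating subsets.

Using the projective \Fraisse{} theory of \cite{IS}, Panagiotopoulos and Solecki \cite{PS} presented the Menger curve as the quotient $|\M|$ of a compact graph $\M$ by its edge relation. Their homogeneity theorem \cite[Theorem 4.1]{PS} is the counterpart for $\M$ of the theorem of \cite{MOT}. It follows by back and forth from a \emph{lifting property}: if $K$ is saturated and locally non-separating, $f$ and $g$ are connected epimorphisms, and $p$ is a homomorphism, then the commuting square below is filled by a connected epimorphism $h$.
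\begin{center}
\begin{tikzcd}[column sep=large]
K \arrow[r, "p"] \arrow[d, hook] & B \arrow[d, "g"]\\
\M \arrow[ur, "h", dotted] \arrow[r, "f", swap] & A
\end{tikzcd}
\end{center}
The difficulty lies in this property. In \cite{PS} one first maps $\M$ onto a prescribed mapping cylinder, which takes a separation lemma, a decomposition subject to six conditions, and an auxiliary cylinder. One then lifts this map to a third cylinder. We know of no other proof in the literature.

Our argument starts by extending $p$ to a continuous function $q$ with $g\circ q=f$, ignoring edges and connectedness altogether. The edges that $q$ breaks stay away from $K$, so their ends can be enclosed in connected clopen sets $T_a\subseteq f^{-1}(a)\setminus K$. We allow a point of $T_a$ to take any value in $g^{-1}(a)$, and require every other point to keep its value under $q$. The permitted values form a finite graph, and a single application of the projective extension property to this graph produces $h$. The results are arranged as follows.

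\begin{itemize}
\item The homogeneity theorem is Theorem~\ref{T:hom}. Its proof occupies Sections~\ref{S:graphs} and~\ref{S:hom} and uses nothing about $\M$ beyond its definition. This is the simplification that the paper offers.

\item In Theorem~\ref{T:curve} we recover Anderson's finite homogeneity for $|\M|$ and the identification of $|\M|$ with the Menger curve \cite[Corollary 4.1 and Theorem 3.2]{PS}. For the former we follow the reduction in \cite{PS} and finish it with the lifting property. For the latter we quote Anderson's classification of homogeneous curves \cite{An2}, where \cite{PS} quotes the characterization by disjoint arcs \cite{Be}.

\item Theorem~\ref{T:univ} is the universality theorem \cite[Theorem 5.1]{PS}, a combinatorial form of a theorem of Anderson and Wilson; see \cite{Wi}. Here the construction is that of \cite{PS}, and we only condense its bookkeeping and verification.
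\end{itemize}

The statement of the lifting property and its use in a back and forth argument are due to \cite{PS}. So is the idea of taking large connected clopen subsets of $f^{-1}(a)\setminus K$; our Lemma~\ref{L:enclose} is a form of their Lemma~4.1. What is new is the passage from the arbitrary extension $q$ to the graph $D$ in \eqref{E:D}. Similar lifting properties, for structures without a connectedness requirement, yield the extension theorems for measures in \cite{BKW} and for profinite graphs in \cite{KKT}.

\tableofcontents

\section{The class $\C$ and the Menger prespace}\label{S:graphs}

By a {\bf graph} we mean a compact, metrizable, $0$-dimensional space with a closed, reflexive, symmetric relation $R$. The pairs in $R$, loops included, are its {\bf edges}. All maps are continuous, and subsets carry the induced graph structure. Two vertices of a product are adjacent when they are adjacent in both coordinates. A {\bf homomorphism} sends edges to edges, and an {\bf epimorphism} is a homomorphism that is onto the edges, hence onto the vertices. An {\bf isomorphism} is a homeomorphism preserving edges in both directions.

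A subset of a graph is {\bf connected} if it is non-empty and cannot be split into two non-empty relatively open sets with no edge between them. Homomorphic images of connected sets are connected. So is the union of two connected sets that meet or are joined by an edge.

An epimorphism onto a finite graph is a {\bf connected epimorphism}, or briefly a {\bf morphism}, if its fibers are connected. Fibers over adjacent vertices are joined by an edge, so the preimage of any connected set under a morphism is connected. In particular, morphisms are closed under composition. We also have a cancellation rule:
\begin{equation}\label{E:cancel}
\text{if $e$ is an epimorphism and $\alpha\circ e$ is a morphism, then $\alpha$ is a morphism.}
\end{equation}
Indeed, $\alpha$ and $\alpha\circ e$ have the same image on edges, and the fibers of $\alpha$ are the images under $e$ of the fibers of $\alpha\circ e$.

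Let $\C$ be the category of finite connected graphs and morphisms, and let $\C^\omega$ be the class of inverse limits $G=\varprojlim G_n$ of sequences in $\C$. Two vertices of $G$ are adjacent when all their coordinates are. We write $\pi_n\colon G\to G_n$ for the projections and call the fibers of $\pi_n$ the {\bf $n$-cells}. The cells form a clopen basis. By compactness, any map from $G$ to a finite set is constant on $n$-cells for all large $n$.

\begin{lemma}\label{L:cells}
For $G\in\C^\omega$, each $\pi_n$ is a morphism. Every morphism $G\to A$ is, for all large $n$, the composition of $\pi_n$ with a morphism $G_n\to A$.
\end{lemma}

\begin{proof}
An edge of $G_n$ lifts through the bonding maps one at a time, so $\pi_n$ is an epimorphism. Split an $n$-cell into non-empty clopen sets $U,V$, and take $m\geq n$ such that both are unions of $m$-cells. Then $\pi_m(U)$ and $\pi_m(V)$ partition a fiber of the morphism $G_m\to G_n$, so an edge joins them. Any lift of this edge joins $U$ to $V$. The second assertion follows from \eqref{E:cancel}.
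\end{proof}

Thus our morphisms $G\to A$ are the same as those of \cite{PS}.

\begin{lemma}\label{L:enclose}
Let $G\in\C^\omega$ and let $U\subseteq G$ be open and connected. Every compact $Z\subseteq U$ is contained in a connected clopen subset of $U$.
\end{lemma}

\begin{proof}
Fix a point of $U$ and consider the connected clopen subsets of $U$ containing it. This family is closed under finite unions, so by compactness it suffices to show that its union $V$ is $U$. A cell in $U$ that meets $V$, or is joined to $V$ by an edge, can be added to a member of the family, and so lies in $V$. Hence $U\setminus V$ is open and has no edge to the non-empty open set $V$. Since $U$ is connected, $V=U$.
\end{proof}

The {\bf Menger prespace} $\M=\varprojlim M_n$ is the graph in $\C^\omega$, unique up to isomorphism \cite{IS,PS}, with the {\bf projective extension property}: whenever $g\colon B\to A$ is in $\C$ and $f\colon\M\to A$ is a morphism, there is a morphism $h\colon\M\to B$ with $g\circ h=f$. Taking $A$ to be a point shows that $\M$ has a morphism onto every graph in $\C$.

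\section{The combinatorics of lifting}\label{S:hom}

For $K\subseteq\M$, let $[K]$ be the set of vertices adjacent to some vertex of $K$. We call $K$ {\bf saturated} if $K=[K]$, that is, if no edge leaves $K$. A closed set $K$ is {\bf locally non-separating} if $W\setminus K$ is connected, and in particular non-empty, for every connected clopen $W\subseteq\M$.

\begin{theorem}\label{T:hom}
Let $K$ and $L$ be closed, saturated, locally non-separating subgraphs of $\M$. Every isomorphism $\theta\colon K\to L$ extends to an automorphism of $\M$.
\end{theorem}

We first prove the lifting property.

\begin{lemma}\label{L:lift}
Let $K\subseteq\M$ be closed, saturated, and locally non-separating. Let $g\colon B\to A$ be in $\C$, let $f\colon\M\to A$ be a morphism, and let $p\colon K\to B$ be a homomorphism with $g\circ p=f\res K$. Then there is a morphism $h\colon\M\to B$ with $g\circ h=f$ and $h\res K=p$.
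\end{lemma}

\begin{proof}
Take $n$ so large that, for each $n$-cell $P$, the map $f$ is constant on $P$ and $p$ is constant on $P\cap K$. Extend $p$ to a function $q\colon\M\to B$ that is constant on $n$-cells and satisfies $g\circ q=f$; on a cell $P$ missing $K$, any value in $g^{-1}(f(P))$ will do. Call an edge of $\M$ {\bf broken} if $q$ does not send it to an edge. The ends of the broken edges form a compact set. This set misses $K$, because an edge with an end in $K$ lies in $K$, where $q=p$ is a homomorphism.

Every edge $(u,v)$ of $M_n$, loops included, is the image of an edge of $\M\setminus K$. Indeed, $\pi_n^{-1}(u)$, $\pi_n^{-1}(v)$, and their union all remain connected when $K$ is removed. Choose one such lift of each edge of $M_n$. The ends of the chosen edges and of the broken edges form a compact set $Z\subseteq\M\setminus K$. For each $a\in A$, Lemma~\ref{L:enclose} gives a connected clopen set $T_a$ with
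\[
Z\cap f^{-1}(a)\subseteq T_a\subseteq f^{-1}(a)\setminus K.
\]
Put $T=\bigcup_aT_a$. Since $f$ factors through $\pi_n$, we have:
\begin{enumerate}
\item[(a)] $T_a$ meets every $n$-cell in $f^{-1}(a)$;
\item[(b)] if $a,a'$ are adjacent, then an edge joins $T_a$ to $T_{a'}$;
\item[(c)] both ends of every broken edge lie in $T$.
\end{enumerate}
Take $m\geq n$ such that $T$ is a union of $m$-cells, and set
\begin{equation}\label{E:D}
Y_b=T_{g(b)}\cup q^{-1}(b)\quad(b\in B),\qquad
D=\{(\pi_m(x),b)\colon x\in Y_b\}\subseteq M_m\times B.
\end{equation}
Each $Y_b$ is a union of $m$-cells contained in $f^{-1}(g(b))$.

\begin{claim}
The projections $\mu\colon D\to B$ and $\lambda\colon D\to M_m$ are morphisms.
\end{claim}

\begin{proof}[Proof of Claim]
Both are homomorphisms, so we check fibers and edges.

The fiber of $\mu$ over $b$ is $\pi_m(Y_b)\times\{b\}$. It is connected, since by (a) the set $Y_b$ consists of the connected set $T_{g(b)}$ and some $n$-cells meeting it. Given an edge $(b,b')$ of $B$, (b) provides an edge $(x,y)$ with $x\in T_{g(b)}$ and $y\in T_{g(b')}$. Then $(\pi_m(x),b)$ and $(\pi_m(y),b')$ form an edge of $D$ over $(b,b')$.

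The fiber of $\lambda$ over $\pi_m(x)$ is a copy of $g^{-1}(f(x))$ if $x\in T$, and is a single vertex otherwise. In both cases it is connected. Every edge of $M_m$ is the image of an edge $(x,y)$ of $\M$, and to lift it to $D$ we need an edge $(b,b')$ of $B$ with $x\in Y_b$ and $y\in Y_{b'}$. If $(x,y)$ is not broken, take $(q(x),q(y))$. If it is broken, then $x,y\in T$ by (c), and we take any edge of $B$ over $(f(x),f(y))$.
\end{proof}

In particular, $D=\lambda^{-1}(M_m)$ is connected. The projective extension property gives a morphism $k\colon\M\to D$ with $\lambda\circ k=\pi_m$. The morphism $h=\mu\circ k$ then satisfies $x\in Y_{h(x)}$ for every $x$. Hence $g(h(x))=f(x)$. If $x\in K$, then $x\notin T$, and so $h(x)=q(x)=p(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hom}]
Call two morphisms $u,v\colon\M\to A$ {\bf matched} if $v\circ\theta=u\res K$. Given such a pair and any large $n$, write $u=g\circ\pi_n$ with $g\colon M_n\to A$ in $\C$. Apply Lemma~\ref{L:lift} to $L$, $g$, $v$, and the homomorphism $\pi_n\circ\theta^{-1}$. We get a morphism $v'\colon\M\to M_n$ such that $\pi_n,v'$ are matched and $g\circ v'=v$. The same step is available with the two sides exchanged.

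Start with the maps onto a point and alternate the two steps. This gives an inverse sequence $(A_i)$ in $\C$ and matched pairs $u_i,v_i\colon\M\to A_i$, commuting with the bonding maps, such that each of the sequences $(u_i)$ and $(v_i)$ contains $\pi_n$ for infinitely many $n$. The induced homomorphisms $u,v\colon\M\to\varprojlim A_i$ are onto by compactness. They are injective and reflect edges, since infinitely many $\pi_n$ occur among their coordinates. Thus they are isomorphisms, and $v^{-1}\circ u$ extends $\theta$.
\end{proof}

\section{The Menger curve and its finite subsets}\label{S:curve}

We now pass to the {\bf topological realization} $|\M|=\M/R$.

\begin{theorem}\label{T:curve}
\leavevmode
\begin{enumerate}
\item The edge relation of $\M$ is an equivalence relation whose classes have at most two elements.
\item Every bijection between finite subsets of $|\M|$ extends to a homeomorphism of $|\M|$.
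\item The space $|\M|$ is homeomorphic to the Menger curve.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{L:finite}
Every finite set $K\subseteq\M$ is locally non-separating.
\end{lemma}

\begin{proof}
Let $W$ be connected and clopen, and let $n$ be any number such that $W$ is a union of $n$-cells. Take a finite complete graph $Q$ with more vertices than $K$, and lift $\pi_n$ through the projection $M_n\times Q\to M_n$ to a morphism $h$. For some $i\in Q$, the set $h^{-1}(\pi_n(W)\times\{i\})$ misses $K$. It is then a connected subset of $W\setminus K$ meeting every $n$-cell in $W$. As $n$ can be arbitrarily large, any two non-empty open subsets of $W\setminus K$ are met by a connected subset of $W\setminus K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:curve}]
(1) Suppose that $x,y,z$ are distinct and $x$ is adjacent to $y$ and $z$. Take $n$ such that $\pi_n$ separates them. Form $B$ by inserting two new vertices in each non-loop edge of $M_n$, and send each new vertex to the nearer old one. This is a morphism $B\to M_n$, and no vertex of $B$ has neighbors in two fibers other than its own. So $\pi_n$ does not lift to $B$, a contradiction.

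(2) For finite sets of one-element classes, this follows from Theorem~\ref{T:hom} and Lemma~\ref{L:finite}. It therefore suffices to move an arbitrary finite $F\subseteq|\M|$ onto such a set by a homeomorphism.

For large $n$, the images in $M_n$ of the classes in $F$ are disjoint cliques. Contract each of them to a vertex to obtain $M_n'$. By \eqref{E:cancel}, the bonding maps descend to morphisms, so $\M'=\varprojlim M_n'\in\C^\omega$. The induced epimorphism $\rho\colon\M\to\M'$ collapses each class in $F$ to a point and makes no other identifications. It thus induces a homeomorphism $|\M|\to|\M'|$ that carries $F$ to a set of one-element classes. It remains to see that $\M'$ has the projective extension property, and so is isomorphic to $\M$.

Let $f\colon\M'\to A$ be a morphism and let $g\colon B\to A$ be in $\C$. By Lemma~\ref{L:cells}, $f\circ\rho$ is a morphism. On $K=\bigcup F$, choose a map $p\colon K\to B$ that is constant on each class and satisfies $g\circ p=f\circ\rho\res K$. Lemmas~\ref{L:lift} and~\ref{L:finite} extend $p$ to a morphism $h\colon\M\to B$ with $g\circ h=f\circ\rho$. Then $h=h'\circ\rho$ for a map $h'$ with $g\circ h'=f$, and $h'$ is a morphism by \eqref{E:cancel}.

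(3) The space $|\M|$ is compact and metrizable, has more than one point, and connected subgraphs of $\M$ have connected images in it. The images of the $n$-cells are finitely many continua covering $|\M|$, with mesh tending to $0$. A continuum with such covers is locally connected \cite[Theorem 8.4]{Na}. By (1), no point lies in more than two of these sets. Enlarging them slightly to open sets shows that $|\M|$ is $1$-dimensional.

Anderson \cite{An2} proved that a homogeneous, locally connected, $1$-dimensional continuum is either a circle or the Menger curve. By (2), $|\M|$ is homogeneous. It is not a circle, because on a circle some permutations of four points do not extend to homeomorphisms.
\end{proof}

\section{The projective universality property}\label{S:univ}

\begin{theorem}\label{T:univ}
For every $G\in\C^\omega$ there is an open epimorphism $h\colon\M\to G$ under which closed connected sets have connected preimages, and such that:
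\begin{enumerate}
\item each class $[x]$ is the intersection of clopen sets $N$ with the property that $h^{-1}(F)\cap N$ is connected for every closed connected $F\subseteq h(N)$;
\item $h^{-1}(Q)$ is isomorphic to $\M$ for every non-empty closed clique $Q\subseteq G$.
\end{enumerate}
\end{theorem}

We need two standard facts. First, a decreasing intersection of closed connected sets is connected. Otherwise it splits into two non-empty compact sets with no edge between them. Since $R$ is closed, these have open neighborhoods with no edge between them, and by compactness some term of the sequence lies in their union.

Second, let $g\colon B\to A$ be in $\C$ and let $\alpha\colon C\to A$ be a homomorphism with $C\in\C$. The projection from $C\times_AB=\{(c,b)\colon\alpha(c)=g(b)\}$ to $C$ is in $\C$, since its fibers are copies of fibers of $g$ and edges lift through $g$. We call it a {\bf pullback} of $g$.

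\begin{lemma}\label{L:absorb}
For $D\in\C$ and $n\geq1$ there is $e\colon E\to D$ in $\C$ with the following property. If $D'\subseteq D$ is connected and $g\colon B\to D'$ is a morphism with fibers of size at most $n$, then $e\res e^{-1}(D')=g\circ s$ for some morphism $s\colon e^{-1}(D')\to B$.
\end{lemma}

\begin{proof}
Up to isomorphism there are finitely many such $g$. Extend each to a morphism $\hat g\colon\hat B\to D$ by adding the vertices $d\in D\setminus D'$, mapped to themselves, and joining $d$ to every vertex whose image is adjacent to $d$. Let $E$ be the fiber product over $D$ of all the $\hat g$. Each projection $E\to\hat B$ is a composition of pullbacks, hence a morphism, and it restricts to the required $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:univ}]
Write $G=\varprojlim_{n\geq1}G_n$, with projections $\gamma_n$, and put $F_n=\gamma_n(F)$ for closed $F\subseteq G$. Let $h_1\colon X_1\to G_1$ be the identity. Given $h_n\colon X_n\to G_n$ in $\C$, apply Lemma~\ref{L:absorb} with parameter $n$ to get
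\[
e_n\colon X_{n+1}\to X_n\times_{G_n}G_{n+1}.
\]
The two coordinates of $e_n$ are morphisms. We take them as the bonding map $X_{n+1}\to X_n$ and as $h_{n+1}$. In the limit we get $X\in\C^\omega$, with projections $\pi_n$, and an epimorphism $h\colon X\to G$. If $F$ is closed and connected, then so is the decreasing intersection $h^{-1}(F)=\bigcap_n(h_n\circ\pi_n)^{-1}(F_n)$.

\begin{claim}
If $F$ is $G$ or a non-empty closed clique, then $h^{-1}(F)$ is isomorphic to $\M$.
\end{claim}

\begin{proof}[Proof of Claim]
In both cases the maps $F_{n+1}\to F_n$ are in $\C$. Put $H_n=h_n^{-1}(F_n)$ and $D_n'=H_n\times_{F_n}F_{n+1}$. Then $H_{n+1}=e_n^{-1}(D_n')$, and the maps $H_{n+1}\to D_n'\to H_n$ are in $\C$. So $h^{-1}(F)=\varprojlim H_n\in\C^\omega$.

Let $f\colon h^{-1}(F)\to A$ be a morphism and let $g\colon B\to A$ be in $\C$. For some $n\geq|B|$, the map $f$ factors through a morphism $H_n\to A$, hence through a morphism $D_n'\to A$. The pullback $D_n'\times_AB\to D_n'$ has fibers of size at most $n$. By the choice of $e_n$, its restriction to $H_{n+1}$ lifts to a morphism $H_{n+1}\to D_n'\times_AB$. Projecting to $B$ lifts $f$ through $g$.
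\end{proof}

We may thus identify $X$ with $\M$, and (2) holds. Next, for $m>n$ the natural map $X_m\to X_n\times_{G_n}G_m$ is a morphism. For $m=n+1$ it is $e_n$, and the map for $m+1$ is $e_m$ followed by a pullback of the map for $m$.

Let $S\subseteq X_n$ be a non-empty clique, let $N=\pi_n^{-1}(S)$, and let $F\subseteq\gamma_n^{-1}(h_n(S))$ be closed and connected. The graph $S\times_{G_n}F_m$ projects onto $F_m$, and two of its vertices are adjacent exactly when their second coordinates are. So it is connected, and so is its preimage $N\cap(\gamma_m\circ h)^{-1}(F_m)$ in $X$. Intersecting over $m>n$ shows that $N\cap h^{-1}(F)$ is connected, and in particular non-empty.

Taking $F$ to be a point gives $h(N)=\gamma_n^{-1}(h_n(S))$. When $S$ ranges over single vertices, this shows that $h$ is open. When $S=\pi_n([x])$, which is a clique by Theorem~\ref{T:curve}(1), the sets $N$ witness (1).
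\end{proof}

\end{document}
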